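\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vv}{\vc{v}}
\newcommand{\ve}{\vc{e}}
\newcommand{\vn}{\vc{n}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
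\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{On global weak solutions and their non--uniqueness for compressible fluids
of Korteweg type with constant viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compressible viscous fluids whose free energy depends on the gradient of a power of
the density. This class contains the Navier--Stokes--Korteweg system with constant viscosity
and capillarity, as well as a viscoelastic rate-type model with infinite relaxation time. In
three dimensions, and for an arbitrary pressure law, we prove that all smooth data with
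positive density admit global weak solutions in the natural energy class. These satisfy the
energy equality after an arbitrarily short initial layer. Near any smooth state we also find
data with infinitely many global solutions that satisfy the energy equality at all times, and
for which weak sequential stability fails. All our solutions have log--Lipschitz velocity. The
proof is a convex integration scheme in which the stress is carried by thin filaments in the
density that move with the fluid.
\end{abstract}

\section{Introduction}
\label{I}

This paper concerns the large data theory of compressible viscous fluids that store energy in
the gradient of a scalar measure $b$ of volumetric strain. Bul\'\i\v{c}ek, Feireisl and
M\'alek \cite{BFM} constructed global weak solutions for a viscoelastic fluid of this kind,
derived within the framework of \cite{MPSS}. In their model the strain relaxes, and the
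resulting dissipation bounds $b$ in $L^2(0,T;W^{2,2})$. This bound makes the quadratic stress
$\Grad b\otimes\Grad b$ compact. We ask what happens when there is no relaxation. Then $b$ is a
power $\vr^\beta$ of the density and the fluid is of Korteweg type \cite{DuSe}. The model of
\cite{BFM} corresponds to $\beta=-2/3$, and $\beta=1$ gives the classical system
\begin{equation}\label{NSK}
\partial_t\vr+\Div(\vr\vv)=0,\qquad
\partial_t(\vr\vv)+\Div(\vr\vv\otimes\vv)+\Grad p(\vr)
=\Div\bS(\Grad\vv)+\sigma\vr\Grad\Del\vr
\end{equation}
with constant viscosity and capillarity coefficients.

The existence of global weak solutions to \eqref{NSK} for large data in more than one dimension
is a long-standing problem, see Danchin and Desjardins \cite{DaDe} and Haspot \cite{Ha}. Global
solutions are known near equilibrium \cite{HaLi,DaDe}, and the multi-dimensional results of
\cite{Ha} for constant capillarity assume a control of the vacuum. Large data can be handled in
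one dimension \cite{GeLe}. They can also be handled when the viscosities depend on the density
in a special way, which produces a second entropy. This approach goes back to Bresch,
Desjardins and Lin \cite{BDL}; see \cite{AnSp,JuPh} for weak solutions and \cite{HMZ,GHMZ} for
strong ones. For constant viscosities no such entropy is known. The energy bounds
$\Grad b\otimes\Grad b$ only in $L^1$, and one resorts to generalized solutions that allow for
a defect in this term, as in \cite{EGLOS}.

We construct solutions without defect in three dimensions, with no assumption on the pressure
other than smoothness on $(0,\infty)$. First, all smooth data with positive density admit
global weak solutions in the energy class. These solutions gain energy in a short initial
layer, so the existence of solutions obeying the energy inequality for \emph{all} data is not
settled here. Second, near any smooth state there are data with infinitely many global
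solutions that satisfy the energy \emph{equality}. No external force is used, and the
velocities are Lipschitz up to a logarithm. Third, the set of solutions issuing from such data
need not be weakly closed. Thus the sequential stability on which \cite{BFM} rests is false, in
the class of solutions obeying the energy inequality, once the relaxation is removed.

We use convex integration in the sense of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}, from whom
we take the idea of a subsolution and the way of constructing initial data. The inviscid
Euler--Korteweg system was treated by this method by Donatelli, Feireisl and Marcati
\cite{DFM}, and solutions of the Euler equations that gain energy initially were found by
Wiedemann \cite{Wi}. These works rely on oscillations of the velocity, as does the work of
Buckmaster and Vicol \cite{BuVi} on the Navier--Stokes equations, and their solutions are not
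obtained in $L^2(0,T;W^{1,2})$. We perturb the density instead, along thin tubes that move with
the fluid. Tubes as carriers of stress come from the Mikado flows of Daneri and Sz\'ekelyhidi
\cite{DaSz} and their concentrated version \cite{MoSz}. Our tubes have cores of exponentially
small radius and a nearly logarithmic profile, which is the critical regime in the
homogenization theory of Cioranescu and Murat \cite{CiMu}. Such filaments carry energy and
stress of order one, while the velocity needed to create them tends to zero in every $W^{1,q}$,
$q<\infty$. The stresses they produce form a proper cone, and there is no free pressure to
absorb errors. The main work is therefore to keep the defect inside this cone pointwise.

The model and the results are stated in Section \ref{M}. Section \ref{S} introduces
subsolutions and the basic step of the construction. Section \ref{F} describes one filament,
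and Section \ref{R}, the central part of the paper, proves the basic step. The iteration is
carried out in Section \ref{E}. The Appendix relates our equations to those of \cite{BFM} and
to the usual form of the Korteweg stress.

\section{Mathematical model, main results}
\label{M}

The unknowns are the density $\vr=\vr(t,x)$ and the velocity $\vv=\vv(t,x)$. The fluid occupies
the torus $\Omega=\mathbb{R}^3/\mathbb{Z}^3$.

\subsection{Field equations, constitutive relations}

We consider the system
\begin{gather}
\partial_t\vr+\Div(\vr\vv)=0, \label{M1}\\
\partial_t(\vr\vv)+\Div(\vr\vv\otimes\vv)=\Div\bT,\qquad
\bT=\bS(\Grad\vv)-p(\vr)\bI+\sigma\bK(b),\qquad b=\vr^\beta, \label{M2}\\
\vr(0,\cdot)=\vr_0,\qquad \vv(0,\cdot)=\vv_0, \label{IC}
\end{gather}
where
\begin{align}
\bS(\Grad\vv)&=\mu\Big(\Grad\vv+(\Grad\vv)^T-\frac23\Div\vv\,\bI\Big)+\lambda\,\Div\vv\,\bI,
\label{M3}\\
\bK(b)&=\frac\beta2\Del(b^2)\,\bI+\Big(\frac12-\beta\Big)|\Grad b|^2\,\bI-\Grad b\otimes\Grad b .
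\label{M4}
\end{align}
The coefficients $\mu>0$, $\lambda\ge0$, $\sigma>0$ are constant. After rescaling time we may
take $\sigma=1$, and we do so. Throughout the paper we assume only that
\begin{equation}\label{H}
p\in C^\infty(0,\infty),\qquad \beta\in\mathbb{R}\setminus\{0,\tfrac16\}.
\end{equation}
We fix $\Psi\in C^\infty(0,\infty)$ with $\vr\Psi'(\vr)-\Psi(\vr)=p(\vr)$. The energy and the
rate of dissipation are
\[
E(\vr,\vv)=\intO{\Big[\frac12\vr|\vv|^2+\Psi(\vr)+\frac12|\Grad b|^2\Big]},\qquad
\cD=\intO{\bS(\Grad\vv):\Grad\vv}.
\]
Smooth solutions satisfy the \emph{energy equality}
\begin{equation}\label{EE}
E(\vr,\vv)(\tau)+\int_0^\tau\cD\dt=E(\vr_0,\vv_0)\qquad\mbox{for all }\tau\in[0,T).
\end{equation}

\subsection{Weak solutions, main results}

\begin{Definition}\label{D1}
Let $0<T\le\infty$. A pair $[\vr,\vv]$ is a \emph{weak solution} of (\ref{M1}--\ref{IC}) on
$[0,T)$ if:
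\begin{itemize}
\item $\vr>0$ a.e., and for every $\tau<T$
\[
b\in L^\infty(0,\tau;W^{1,2}),\quad \vv\in L^2(0,\tau;W^{1,2}),\quad
\vr,\ \vr|\vv|^2,\ p(\vr),\ \Psi(\vr)\in L^\infty(0,\tau;L^1);
\]
\item for all $\varphi\in C_c^\infty([0,T)\times\Omega)$,
\[
\int_0^T\!\intO{[\vr\partial_t\varphi+\vr\vv\cdot\Grad\varphi]}\dt
=-\intO{\vr_0\varphi(0,\cdot)};
\]
\item for all $\bfphi\in C_c^\infty([0,T)\times\Omega;\mathbb{R}^3)$,
\[
\begin{split}
&\int_0^T\!\intO{\big[\vr\vv\cdot\partial_t\bfphi
+\big(\vr\vv\otimes\vv+p(\vr)\bI-\bS(\Grad\vv)\big):\Grad\bfphi\big]}\dt
+\intO{\vr_0\vv_0\cdot\bfphi(0,\cdot)}\\
&\quad=\int_0^T\!\intO{\Big[\Big(\big(\tfrac12-\beta\big)|\Grad b|^2\bI
-\Grad b\otimes\Grad b\Big):\Grad\bfphi-\beta b\Grad b\cdot\Grad\Div\bfphi\Big]}\dt .
\end{split}
\]
\end{itemize}
\end{Definition}

Let $Y$ be the Banach space of vector fields with
$\|\vv\|_Y=\sup_{2\le q<\infty}q^{-1}\|\vv\|_{W^{1,q}(\Omega)}<\infty$. By Morrey's inequality,
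such fields are bounded and log--Lipschitz. Our solutions will belong to the class
\begin{equation}\label{C}
\begin{gathered}
\vv\in C([0,T);Y),\qquad b\in C([0,T);W^{1,2})\cap L^\infty_{\rm loc}([0,T);L^\infty),\\
\vr,\ \log\vr,\ p(\vr),\ \Psi(\vr)\in C([0,T);L^1).
\end{gathered}
\end{equation}
In particular, they attain their initial data in the energy norm. We compare two states by the
distance
\[
d([\vr,\vv],[\vr',\vv'])=\|\vv-\vv'\|_Y+\|b-b'\|_{W^{1,1}}
+\sum_{G\in\{{\rm id},\,\log,\,p,\,\Psi\}}\|G(\vr)-G(\vr')\|_{L^1}.
\]
The pairs with $0<\vr<\infty$ a.e.\ for which these norms are finite form a complete metric
space. By a \emph{smooth state} we mean a pair $[\vr,\vv]\in C^\infty(\Omega)$ with $\vr>0$.

\begin{Theorem}[Global existence]\label{T1}
Assume \eqref{H}. Let $[\vr_0,\vv_0]$ be any smooth state and let $\tau_0>0$. Then
(\ref{M1}--\ref{IC}) has infinitely many weak solutions on $[0,\infty)$ in the class \eqref{C}.
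They satisfy
\[
\sup_{t\ge0}\|\Grad b(t)\|_{L^2}+\sup_{t\ge0}|E(\vr,\vv)(t)|+\int_0^\infty\cD\dt<\infty,
\]
and the function $\tau\mapsto E(\vr,\vv)(\tau)+\int_0^\tau\cD\dt$ is constant for
$\tau\ge\tau_0$.
\end{Theorem}

We call $[\vr^*,\vv^*]\in C^\infty([0,\infty)\times\Omega)$ a \emph{motion} if $\vr^*>0$, the
continuity equation \eqref{M1} holds, the total momentum $\intO{\vr^*\vv^*}$ does not depend on
time, and $[\vr^*,\vv^*]$ is a constant state for large $t$. The momentum equation is not
required. Every smooth state is the initial value of a motion, see Lemma \ref{L2}.

\begin{Theorem}[Non--uniqueness and loss of compactness]\label{T2}
Assume \eqref{H}. Let $[\vr^*,\vv^*]$ be a motion and let $\delta>0$. Then there are initial
data for which (\ref{M1}--\ref{IC}) has infinitely many weak solutions on $[0,\infty)$ that
belong to the class \eqref{C}, satisfy the energy equality \eqref{EE}, and obey
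\[
\sup_{t\ge0}\,d\big([\vr,\vv](t),[\vr^*,\vv^*](t)\big)\le\delta .
\]
The norm $\|\Grad b_0\|_{L^2}$ is bounded independently of $\delta$. If the motion does not
solve \eqref{M2}, the data can be chosen so that a sequence of these solutions converges in
$d$, uniformly in time, to a pair that is not a weak solution.
\end{Theorem}

By interpolation, the data of Theorem \ref{T2} approximate any smooth state with $b_0$
converging in $W^{1,q}$ for all $q<2$. The energy norm is reached if we allow a short time
interval.

\begin{Theorem}[Density in the energy norm]\label{T3}
Assume \eqref{H}. Let $[\vr_0^*,\vv_0^*]$ be a smooth state and let $\delta>0$. Then there are
$T>0$ and initial data with
\[
d([\vr_0,\vv_0],[\vr_0^*,\vv_0^*])+\|\Grad b_0-\Grad b_0^*\|_{L^2}\le\delta
\]
for which (\ref{M1}--\ref{IC}) has infinitely many weak solutions on $[0,T)$ in the class
\eqref{C} satisfying \eqref{EE}. If $[\vr_0^*,\vv_0^*]$ is constant, one can take $T=\infty$.
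\end{Theorem}

\begin{Remark}
The solutions of Theorem \ref{T1} gain energy during $(0,\tau_0)$. Some violation of the energy
inequality is to be expected whenever uniqueness fails at once from smooth data, because of the
relative energy method \cite{GLT}. Theorems \ref{T2} and \ref{T3} show that, for rough data,
neither the energy equality nor any condition $\Grad\vv\in L^\infty(0,T;L^q)$ with $q<\infty$
restores uniqueness.
\end{Remark}

The proofs consist of three parts:
\begin{itemize}
\item a notion of subsolution, in which a positive definite tensor records the energy and
stress of filaments that have not yet been inserted;
\item a perturbation that turns a fixed fraction of this tensor into actual filaments;
\item an iteration that converges strongly in the energy space.
\end{itemize}

\section{Energy balance and subsolutions}
\label{S}

For symmetric $3\times3$ matrices we set
\[
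\Lambda\bA=\beta(\tr\bA)\,\bI-\tfrac12\bA .
\]
To see where this comes from, suppose that $b$ varies rapidly and isotropically in the plane
orthogonal to a unit vector $\ve$, and that $|\Grad b|^2$ has mean $n$. Then the mean of
$\bK(b)$ is $-\Lambda(n\,\ve\otimes\ve)$. We record the identities
\begin{gather}
\tr\Lambda\bA=\big(3\beta-\tfrac12\big)\tr\bA,\qquad
\intO{\tr\bK(b)}=-\big(3\beta-\tfrac12\big)\intO{|\Grad b|^2},\label{S1}\\
\ve\otimes\ve=\Lambda\Big(\frac{4\beta}{6\beta-1}\,\bI-2\,\ve\otimes\ve\Big).\label{S2}
\end{gather}
The map $\Lambda$ is invertible because $\beta\ne\frac16$.

\begin{Definition}\label{D2}
A \emph{subsolution} on an open interval $(T_0,T)$ is a smooth triple $[\vr,\vv,\bA]$, with
$\vr>0$ and $\bA$ symmetric, such that \eqref{M1} holds,
\begin{equation}\label{S3}
\partial_t(\vr\vv)+\Div(\vr\vv\otimes\vv)=\Div(\bT-\Lambda\bA),
\end{equation}
and $\bA$ is uniformly positive definite on $[\tau,T)\times\Omega$ for every $\tau\in(T_0,T)$.
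We call $\bA$ the \emph{defect}. The total energy of the subsolution is
\[
\cE=E(\vr,\vv)+\frac12\intO{\tr\bA}.
\]
\end{Definition}

Adding $\phi(t)\bI$ to $\bA$ does not affect \eqref{S3}, and it changes $\cE$ by
$\frac32\phi(t)$. The basic step reduces the defect and keeps the energy balance exactly.

\begin{Proposition}\label{P1}
There is $c_\beta\in(0,1)$, depending only on $\beta$, with the following property. Let
$[\vr,\vv,\bA]$ be a subsolution on $(T_0,T)$ and let $\delta>0$. Let $T_0<t_1<t_2<T$, and let
$J\subset(t_1,t_2)$ be a compact interval or a point. Then there is a subsolution
$[\hat\vr,\hat\vv,\hat\bA]$ on $(T_0,T)$ such that:
\begin{enumerate}
\item[(i)] $[\hat\vr,\hat\vv]=[\vr,\vv]$ for $t\notin(t_1,t_2)$; moreover $\hat\bA=\bA$ for
$t\le t_1$, and $\hat\bA=\bA+\phi\bI$ for $t\ge t_2$, with a constant $|\phi|\le\delta$;
\item[(ii)] $d([\hat\vr,\hat\vv],[\vr,\vv])\le\delta$ and $\max_x\hat b\le\max_xb+\delta$ at all
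times;
\item[(iii)] $\hat\cE(\tau)+\int_{t_1}^\tau\hat\cD\dt=\cE(\tau)+\int_{t_1}^\tau\cD\dt$ for all
$\tau$;
\item[(iv)] at every time in $J$,
\[
\intO{\tr\hat\bA}\le(1-c_\beta)\intO{\tr\bA},\qquad
\|\Grad\hat b-\Grad b\|_{L^2}^2\le2\intO{\tr\bA}.
\]
\end{enumerate}
\end{Proposition}

We shall use two linear operators. If $\vc f$ has zero mean, we put $\vc u=\Del^{-1}\vc f$ and
\[
\mathcal R\vc f=\Grad\vc u+(\Grad\vc u)^T-\Div\vc u\,\bI .
\]
This tensor is symmetric and has zero mean. It satisfies $\Div\mathcal R\vc f=\vc f$ and
$\|\mathcal R\vc f\|_{L^\infty}\le C\|\vc f\|_{L^4}$. For a symmetric tensor field $\mathbb B$
we put
\[
\mathcal L\mathbb B=\Del\mathbb B-\Grad\Div\mathbb B-(\Grad\Div\mathbb B)^T
+(\Div\Div\mathbb B)\,\bI .
\]
The tensor $\mathcal L\mathbb B$ is symmetric, divergence free and of zero mean. Note that
$\mathcal L(g\bI)=2\Del g\,\bI-2\Grad^2g$.

\section{The profile of a filament}
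\label{F}

Fix $\varkappa>0$ and let $\ep>0$ be small, depending on $\varkappa$. On the disc
$B_\ep=\{y\in\mathbb{R}^2:|y|<\ep\}$ we define
\begin{equation}\label{F1}
\alpha=\varkappa\ep^2,\quad a=\ep\exp(-1/\alpha),\quad r=\sqrt{|y|^2+a^2},\quad
X=\frac\alpha r,\quad Z=\alpha\log\frac{4\ep}r .
\end{equation}
In this section all constants are absolute. Directly from the definitions,
\begin{equation}\label{F2}
\alpha\le Z\le2,\quad Z\le4\ep X,\quad
\frac1{\ep^2}\int_{B_\ep}X\dy\le C\varkappa\ep,\quad
\Big(\frac1{\ep^2}\int_{B_\ep}Z^q\dy\Big)^{1/q}\le Cq\alpha\quad(q\ge1).
\end{equation}
We call $\{|y|\le\ep/2\}$ the \emph{inner disc} and the rest of $B_\ep$ the \emph{shell}. The
traceless part of a $2\times2$ matrix is marked by ${}^\circ$.

\begin{Lemma}\label{L1}
There are radial functions $\Sigma,\omega\in C_c^\infty(B_\ep)$ with
${\rm div}_y(\omega y)=\Sigma$ and $-C\alpha\le\Sigma\le1$, such that both $F=\Sigma$ and
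$F=\omega$ satisfy
\begin{equation}\label{F3}
|F|\le CZ,\qquad|\nabla_y^jF|\le C_j\,\alpha\,r^{-j}\quad(j\ge1).
\end{equation}
Put $W=-\Delta_y\Sigma$ in the inner disc and $W=0$ in the shell. Then
\begin{gather}
W\ge\tfrac13X^2+\ep^{-1/2}X\ \mbox{ in the inner disc},\qquad
|\Delta_y\Sigma|\le C\varkappa,\ \ X\le2\varkappa\ep\ \mbox{ in the shell},\label{F4}\\
\int_{B_\ep}W\dy\le C\alpha,\qquad\int_{B_\ep}|\nabla_y\Sigma|^2\dy\ge c\,\alpha,\label{F5}\\
\Big|(\nabla_y\Sigma\otimes\nabla_y\Sigma)^\circ-\frac\alpha2(1-\Sigma)\nabla_y^2\Sigma\Big|
\le C\ep^{1/2}(1+W)\quad\mbox{in }B_\ep.\label{F6}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\Theta=(r/\ep)^\alpha$, so that $\frac13\le\Theta\le1+C\alpha$, and let
\[
\Sigma_0=1-\Theta-\ep^{-1/2}\alpha r .
\]
Since $|\nabla_y^jr|\le C_jr^{1-j}$, this function satisfies \eqref{F3}, and
$-C\alpha\le\Sigma_0\le1$. Fix a cut-off $\theta_0\in C_c^\infty([0,1);[0,1])$ equal to $1$ on
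$[0,\frac12]$, and a nonzero function $0\le\theta_1\in C_c^\infty(\frac12,1)$. We set
\[
\Sigma=\theta_0(|y|/\ep)\,\Sigma_0-c_\ep\,\alpha\,\theta_1(|y|/\ep),
\]
where $c_\ep$ is chosen so that $\int\Sigma\dy=0$. By \eqref{F2}, $c_\ep$ is bounded. Hence
$\Sigma$ satisfies \eqref{F3}, the bounds $-C\alpha\le\Sigma\le1$, and the second part of
\eqref{F4}.

Define $\omega(y)=\int_0^1\Sigma(uy)\,u\,{\rm d}u$. Then
$|y|^2\omega=\int_0^{|y|}\Sigma(u)\,u\,{\rm d}u$. Therefore ${\rm div}_y(\omega y)=\Sigma$, and
$\omega$ has compact support in $B_\ep$. The inequality $r(uy)\ge u\,r(y)$ transfers \eqref{F3}
from $\Sigma$ to $\omega$.

In the inner disc we compute
\begin{gather*}
\nabla_y\Sigma=-\frac{\alpha\Theta}{r^2}\Big(1+\frac{\ep^{-1/2}r}\Theta\Big)y,\qquad
(\nabla_y^2\Sigma)^\circ=\frac{\alpha\Theta}{r^4}\Big(2-\alpha+\frac{\ep^{-1/2}r}\Theta\Big)
(y\otimes y)^\circ,\\
W=\alpha\Theta\,\frac{2a^2+\alpha|y|^2}{r^4}+\ep^{-1/2}\alpha\,\frac{r^2+a^2}{r^3}.
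\end{gather*}
The last formula gives the first part of \eqref{F4}. The first bound in \eqref{F5} follows from
the divergence theorem and \eqref{F3}. The second follows from
\[
\int_{a<|y|<\ep/2}|\nabla_y\Sigma|^2\dy\ge c\,\alpha^2\log\frac\ep{2a}
=c\,\alpha(1-\alpha\log2).
\]

It remains to prove \eqref{F6}. In the inner disc, $\ep^{-1/2}r\le\ep^{1/2}$ and
$1-\Sigma=\Theta+O(\alpha)$. Consequently, both $(\nabla_y\Sigma\otimes\nabla_y\Sigma)^\circ$
and $\frac\alpha2(1-\Sigma)(\nabla_y^2\Sigma)^\circ$ are equal to
$\alpha^2\Theta^2r^{-4}(y\otimes y)^\circ+O(\ep^{1/2}X^2)$. Here $X^2\le3W$, and the isotropic
part of $\frac\alpha2(1-\Sigma)\nabla_y^2\Sigma$ is $O(\alpha W)$. In the shell both terms in
\eqref{F6} are $O(\varkappa^2\ep^2)$.
\end{proof}

The lower bound on $W$ is the reserve that will absorb all errors. Its first term dominates
errors that are quadratic in $\nabla_y\Sigma$, and its second term dominates the linear ones.

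\section{Reduction of the defect}
\label{R}

This section proves Proposition \ref{P1}. Four parameters are chosen, in this order: an
amplitude $s\in(0,\frac14]$ that depends only on $\beta$, a cell size $h$, a margin $\eta$, and
finally $\ep\to0$. The constants in $O(\cdot)$ may depend on the subsolution and on $s,h,\eta$,
but not on $\ep$. All estimates are uniform in $t\in[t_1,t_2]$. We write
$D_t=\partial_t+\vv\cdot\Grad$.

\subsection{Cells and material coordinates}

Let $1/h$ be an even integer. Divide $\Omega$ into open cubes $Q$ of side $h$, coloured like a
chessboard. A \emph{cell} is a set $(t_0-\frac h2,t_0+\frac h2)\times Q$, where
$t_0\in h\mathbb Z$ for white cubes and $t_0\in h(\mathbb Z+\frac12)$ for black ones. We keep
the cells whose time interval meets $J$. They are disjoint, and for small $h$ their closures
lie in $(t_1,t_2)\times\Omega$.

Let $x_0$ be the centre of $Q$ and let $Q'$ be the concentric cube of side $h/2$. In each cell
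we fix a compactly supported smooth cut-off $0\le\chi\le1$, equal to $1$ on
$[t_0-\frac h4,t_0+\frac h4]\times Q'$, all of whose derivatives are $O(\chi^{3/4})$. A product
of the usual exponential cut-offs has this property.

Let $\ell$ be the largest eigenvalue of $\bA(t_0,x_0)$ and let $\ve_0$ be a corresponding unit
eigenvector. In this cell we use Lemma \ref{L1} with
\[
\varkappa=\ell/b(t_0,x_0)^2 .
\]
Complete $\ve_0$ to an orthonormal basis $\vc f_1,\vc f_2,\ve_0$. Near the cell, define
$\Phi=(\Phi_1,\Phi_2)$ by
\[
D_t\Phi_i=0,\qquad\Phi_i(t_0,x)=\vc f_i\cdot(x-x_0).
\]
As $h\to0$, the $2\times3$ matrix $\Grad\Phi$ approaches the matrix with rows
$\vc f_1,\vc f_2$, uniformly over all cells. We put
\[
\bM=(\Grad\Phi\,\Grad\Phi^T)^{-1/2},\qquad\bP=\bM\Grad\Phi,
\]
and we let $\ve(t,x)$ be the unit vector in the kernel of $\bP$ that is close to $\ve_0$. Then
\begin{equation}\label{R1}
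\bP\bP^T=\bI_2,\qquad\bP^T\bP=\bI-\ve\otimes\ve,\qquad\bP\ve=0 .
\end{equation}

Choose $c_1>0$ with $\bA\ge4c_1\bI$ on $[t_1,t_2]\times\Omega$. At the centre of a cell we have
$\bA-\frac\ell2\ve\otimes\ve\ge\frac12\bA$. Hence, if $h$ is small, then on each cell and on its
double
\begin{equation}\label{R2}
\|\bM-\bI_2\|\le\tfrac14,\qquad\tfrac12\le\frac b{b(t_0,x_0)}\le2,\qquad
\bA-\frac\ell2\,\ve\otimes\ve\ge c_1\bI,
\end{equation}
and the map $x\mapsto(\Phi(t,x),\ve_0\cdot x)$ is $C^1$--close to a rigid motion.

Every $t\in J$ lies within $h/4$ of the central time of a full layer of cells of one colour. We
call these cells \emph{active} at time $t$. Since $\ell\ge\frac13\tr\bA(t_0,x_0)$, convergence
of Riemann sums gives, for small $h$,
\begin{equation}\label{R3}
\sum_{\rm active\ cells}h^3\ell\ \ge\ \frac17\intO{\tr\bA(t,\cdot)}\qquad\mbox{for all }t\in J.
\end{equation}
The number $h$ is now fixed.

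For $z\in4\ep\mathbb Z^2$ we set $y=\bM(\Phi-z)$. The part of the cell where $|y|<\ep$ is
called a \emph{tube}. By \eqref{R2} the tubes are disjoint. In each of them
\begin{equation}\label{R4}
\Grad y=\bP+(\Grad\bM)\bM^{-1}y,\qquad D_ty=(D_t\bM)\bM^{-1}y,
\end{equation}
and the coefficients here do not depend on $z$ or $\ep$. A function of $y$ is regarded as a
function of $(t,x)$ in every tube, and is extended by zero outside the tubes. For $F\ge0$ and
small $\ep$,
\begin{equation}\label{R5}
c\,\frac{h^3}{\ep^2}\int_{B_\ep}F\dy\le\int_{Q'}F(y)\dx\le\int_QF(y)\dx
\le C\,\frac{h^3}{\ep^2}\int_{B_\ep}F\dy,
\end{equation}
with absolute constants. To see this, use the coordinates $(\Phi,\ve_0\cdot x)$ and fix the
last one. On the disc $|\Phi-z|<2\ep$, the map $\Phi\mapsto y$ has differential $\bM+O(\ep)$,
so it is a change of variables whose image contains $B_\ep$. The number of relevant points $z$
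is comparable to $h^2/\ep^2$.

It is convenient to sort the terms that will occur. A function is \emph{of type 0} if it is a
finite sum of products $c(t,x)F(y)$. Here $c$ is smooth, independent of $z$ and $\ep$, and
$O(\chi^{3/4})$ together with all its derivatives, while $F\in C_c^\infty(B_\ep)$ satisfies
\eqref{F3}. A function is \emph{of type 1} if it is a finite sum of products $y_iG$ with $G$ of
type 0. By \eqref{F2}, the operations $F\mapsto y_iF$ and $F\mapsto y_i\partial_{y_j}F$
preserve \eqref{F3}. Together with \eqref{R4} this shows that:
\begin{itemize}
\item $D_t$ preserves both types, and $\Grad$ maps type 1 to type 0;
\item if $G$ is of type 0, then $G=O(\chi^{3/4}Z)$ and $\Grad G=O(\chi^{3/4}X)$;
\item if $G$ is of type 1, then it is of type 0 and $G=O(\chi^{3/4}rZ)=O(\ep)$.
\end{itemize}

\subsection{Perturbation of the density and the velocity}

Put $\varsigma=s\,{\rm sgn}\,\beta$. We define a displacement $\bxi$ and the perturbed fields by
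\begin{equation}\label{R6}
\bxi=\varsigma\chi\,\omega(y)\,\bP^Ty,\qquad\tilde\vr=\vr-\Div(\vr\bxi),\qquad
\tilde\vv=\vv+\vc w,\qquad\vc w=\frac\vr{\tilde\vr}\big(D_t\bxi-(\bxi\cdot\Grad)\vv\big).
\end{equation}
The field $\bxi$ is of type 1. From \eqref{R1}, \eqref{R4} and ${\rm div}_y(\omega y)=\Sigma$
we get
\begin{equation}\label{R7}
\tilde\vr=\vr H,\qquad H=1-\varsigma\chi\Sigma+G,\qquad G\mbox{ of type 1}.
\end{equation}
Since $-C\alpha\le\Sigma\le1$, we have $\frac12\le H\le2$ for small $\ep$, and
\begin{equation}\label{R8}
\tilde b=\tilde\vr^\beta=bH^\beta\le b\,(1+O(\ep)).
\end{equation}
Using \eqref{M1}, we can write the new momentum as
\begin{equation}\label{R9}
\tilde\vr\tilde\vv=\vr\vv+\partial_t(\vr\bxi)
+\sum_{j=1}^3\partial_{x_j}\big(\vr v_j\bxi-\vr\xi_j\vv\big).
\end{equation}
The last sum is divergence free, so $[\tilde\vr,\tilde\vv]$ satisfies the continuity equation
exactly.

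The field $H\vc w$ is of type 1, the function $H-1$ is of type 0, and $rX=\alpha$. Therefore
\begin{equation}\label{R10}
\vc w,\ D_t\vc w=O(rZ),\qquad\Grad\vc w=O(\chi^{3/4}Z).
\end{equation}
By \eqref{F2} and \eqref{R5}, this implies $\|\vc w\|_Y=O(\ep)$. In the same way
$\|H-1\|_{L^1}+\|\Grad H\|_{L^1}=O(\ep)$, and so
\begin{equation}\label{R11}
d([\tilde\vr,\tilde\vv],[\vr,\vv])=O(\ep).
\end{equation}

The change in the inertial terms is
\[
\begin{split}
\vc F&=\partial_t(\tilde\vr\tilde\vv-\vr\vv)
+\Div(\tilde\vr\tilde\vv\otimes\tilde\vv-\vr\vv\otimes\vv)\\
&=(\tilde\vr-\vr)D_t\vv+\tilde\vr\big(D_t\vc w+(\vc w\cdot\Grad)\tilde\vv\big)=O(Z).
\end{split}
\]
Its mean need not vanish. Let $M=\intO\vr=\intO{\tilde\vr}$ and
$\bze(t)=M^{-1}\intO{\vr\bxi}$. The derivatives of $\bze$ are
$M^{-1}\intO{\vr D_t^j\bxi}$, so $\bze$, $\bze'$ and $\bze''$ are $O(\ep)$. By \eqref{R9},
$\intO{\vc F}=M\bze''$. Thus $\vc F-\tilde\vr\bze''$ has zero mean and is $O(\ep)$ in $L^4$.
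Consequently,
\begin{equation}\label{R12}
\|\mathcal R(\vc F-\tilde\vr\bze'')\|_{L^\infty}=O(\ep).
\end{equation}

\subsection{The capillary stress}

We write $A\approx B$ if
\[
|A-B|\le C\ep^{1/4}(1+\chi W)\quad\mbox{pointwise}.
\]
By \eqref{F5} and \eqref{R5}, $W$ is bounded in $L^1(\Omega)$. Hence $A\approx B$ implies
$\|A-B\|_{L^1}\to0$. We claim that
\begin{equation}\label{R13}
\chi X^2\le C(1+\chi W),\qquad\chi^{3/4}X\approx0,\qquad\chi^{3/4}Z\approx0 .
\end{equation}
The first bound is contained in \eqref{F4}, and the third follows from the second and
\eqref{F2}. The second is clear in the shell. In the inner disc we distinguish two cases. If
$\chi\ge\ep$, then $\chi^{3/4}X\le\ep^{-1/4}\chi X\le\ep^{1/4}\chi W$. If $\chi\le\ep$, then
$\chi^{3/4}X\le\ep^{1/4}\chi^{1/2}X\le\ep^{1/4}(1+3\chi W)$.

Put $\vn=\bP^T\nabla_y\Sigma$, so that $\vn\cdot\ve=0$ and $|\vn|=|\nabla_y\Sigma|\le CX$.
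Differentiating \eqref{R7} with the help of \eqref{F3} and \eqref{R4}, we find
\begin{equation}\label{R14}
\Grad H=-\varsigma\chi\vn+O(\chi^{3/4}Z),\qquad
\Grad^2H=-\varsigma\chi\,\bP^T\nabla_y^2\Sigma\,\bP+O(\chi^{3/4}X).
\end{equation}
Now let $f(t,x,H)$ be a smooth function, independent of $\ep$, with $f(t,x,1)=0$. The chain
rule, \eqref{R13} and \eqref{R14} give, for the composite function,
\begin{equation}\label{R15}
f\approx0,\qquad\Grad f\approx0,\qquad
\Grad^2f\approx-\varsigma\chi f_H\,\bP^T\nabla_y^2\Sigma\,\bP+s^2\chi^2f_{HH}\,\vn\otimes\vn .
\end{equation}
The full Hessian $\nabla_y^2\Sigma$ is much larger than $W$. It is therefore important that, by
\eqref{R1}, the matrix $\bP^T\nabla_y^2\Sigma\,\bP$ has trace exactly $\Delta_y\Sigma$ and
annihilates $\ve$.

We introduce the quantities
\begin{equation}\label{R16}
k=|\beta|s\chi bH^{\beta-1},\qquad N=k^2|\vn|^2,\qquad
\Pi=-|\beta|s\chi b^2H^{2\beta-1}\Delta_y\Sigma+\Big(2-\frac1\beta\Big)N .
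\end{equation}
By \eqref{R14}, $\Grad\tilde b=\Grad b-k\vn+O(\chi^{3/4}Z)$. Hence
\begin{equation}\label{R17}
\Grad\tilde b\otimes\Grad\tilde b-\Grad b\otimes\Grad b\approx k^2\,\vn\otimes\vn,\qquad
|\Grad\tilde b-\Grad b|^2\approx N .
\end{equation}
Next we apply \eqref{R15} to
\[
\psi=\tfrac12(\tilde b^2-b^2)=\tfrac12b^2(H^{2\beta}-1),
\]
and obtain $\Del\psi\approx\Pi$ and $(\Grad^2\psi)\ve\approx0$. Let
\[
\mathbb N=k^2\,\bP^T(\nabla_y\Sigma\otimes\nabla_y\Sigma)^\circ\,\bP
=k^2\,\vn\otimes\vn-\tfrac12N(\bI-\ve\otimes\ve).
\]
It follows from \eqref{M4} and \eqref{R17} that
\begin{equation}\label{R18}
\bK(\tilde b)-\bK(b)\approx\beta(\Pi-N)\,\bI+\tfrac12N\,\ve\otimes\ve-\mathbb N .
\end{equation}

We correct this tensor by two divergence free ones. The first is a tension along the filament.
In $\mathcal L(\psi\,\ve\otimes\ve)$, every term other than $\Del\psi\,\ve\otimes\ve$ contains
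one of the factors $\psi$, $\Grad\psi$, $(\Grad^2\psi)\ve$. Therefore
\begin{equation}\label{R19}
\mathcal L(\psi\,\ve\otimes\ve)\approx\Pi\,\ve\otimes\ve .
\end{equation}
The second correction removes $\mathbb N$. Let
\[
g=\alpha f(t,x,H),\qquad
f(t,x,H)=-\frac{\beta^2b^2}2\int_1^Hu^{2\beta-2}\,(\varsigma\chi-1+u)\,{\rm d}u .
\]
By \eqref{R7} we have $\varsigma\chi-1+H=\varsigma\chi(1-\Sigma)+O(\ep)$, and so
$-\varsigma\chi f_H=\frac12k^2(1-\Sigma)+O(\ep\chi)$. Since
$\alpha|\nabla_y^2\Sigma|\le CX^2$, the relations \eqref{R15}, \eqref{R13} and \eqref{F6} give
\[
\Grad^2g\approx\frac\alpha2k^2(1-\Sigma)\,\bP^T\nabla_y^2\Sigma\,\bP\approx\mathbb N .
\]
The tensor $\mathbb N$ is traceless, so $\Del g\approx0$, and
\begin{equation}\label{R20}
-\tfrac12\mathcal L(g\bI)\approx\mathbb N .
\end{equation}
Both $\psi\,\ve\otimes\ve$ and $g$ are smooth and compactly supported in the cells.

\subsection{The new defect}

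Fix $\eta>0$ so small that $\eta\ell\le c_1/2$ in all cells and that
$\vartheta=\eta\,\frac{6\beta-1}{4\beta}$ satisfies $|\vartheta|\le\frac14$. Let $\tilde\bT$ be
the stress \eqref{M2} of $[\tilde\vr,\tilde\vv]$. We define $\tilde\bA$ by
\begin{equation}\label{R21}
\Lambda\tilde\bA=\Lambda\bA+\tilde\bT-\bT-\mathcal R(\vc F-\tilde\vr\bze'')
+\mathcal L\Big(\big(\vartheta-\tfrac12\big)\psi\,\ve\otimes\ve-\tfrac12g\,\bI\Big).
\end{equation}
By \eqref{S3} and the definition of $\vc F$,
\begin{equation}\label{R22}
\partial_t(\tilde\vr\tilde\vv)+\Div(\tilde\vr\tilde\vv\otimes\tilde\vv)
=\Div(\tilde\bT-\Lambda\tilde\bA)+\tilde\vr\bze''.
\end{equation}
The changes in the viscous stress and in the pressure are $O(\chi^{3/4}Z)\approx0$, by
\eqref{R10} and \eqref{R7}. Combining \eqref{R12} with (\ref{R18}--\ref{R20}), we get
\[
\Lambda(\tilde\bA-\bA)\approx\beta(\Pi-N)\bI-\tfrac12(\Pi-N)\,\ve\otimes\ve
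+\vartheta\Pi\,\ve\otimes\ve
=\Lambda\big((\Pi-N)\,\ve\otimes\ve\big)+\vartheta\Pi\,\ve\otimes\ve .
\]
In view of \eqref{S2}, this says that
\begin{equation}\label{R23}
\tilde\bA\approx\bA+\big((1-2\vartheta)\Pi-N\big)\,\ve\otimes\ve+\eta\,\Pi\,\bI .
\end{equation}

We now specify $s$ and show that $\tilde\bA$ is positive definite. Below, $C(\beta)$ denotes a
constant that depends only on $\beta$.

\emph{Inner discs.} Here the first term of $\Pi$ is
$\Pi_0=|\beta|s\chi b^2H^{2\beta-1}W\ge0$. By \eqref{F3} and \eqref{F4},
$|\vn|^2\le CW$, and thus $N\le C(\beta)s\,\Pi_0$. We take $s$ so small that
$(1+|2-\frac1\beta|)N\le\frac14\Pi_0$. Then $\Pi\ge\frac34\Pi_0$ and
$(1-2\vartheta)\Pi-N\ge0$. Moreover $\frac34\eta\Pi_0\ge c_2\chi W$ with $c_2>0$ independent of
$\ep$. So \eqref{R23} gives
\[
\tilde\bA\ge\bA+\big(c_2\chi W-C\ep^{1/4}(1+\chi W)\big)\bI\ge c_1\bI\qquad\mbox{for small }\ep.
\]

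\emph{Shells.} Here $W=0$ and $N=O(\ep^2)$. By \eqref{F4}, \eqref{R2} and the choice of
$\varkappa$, we have $|\Pi|\le C(\beta)s\,\ell+O(\ep^2)$. We take $s$ so small that
$C(\beta)s\le\frac15$. Then \eqref{R23} and \eqref{R2} give, for small $\ep$,
\[
\tilde\bA\ge\bA-\frac\ell2\,\ve\otimes\ve-\eta\ell\,\bI-C\ep^{1/4}\bI\ge\frac{c_1}4\,\bI .
\]

\emph{Outside the tubes} we have $\tilde\bA=\bA+O(\ep)$ by \eqref{R12}.

Both conditions on $s$ involve only $\beta$, as announced. We conclude that
\begin{equation}\label{R24}
\tilde\bA\ge\frac{c_1}4\,\bI\quad\mbox{on }[t_1,t_2]\times\Omega\quad\mbox{for all small }\ep .
\end{equation}

\subsection{The energy}

We take the trace of \eqref{R21} and integrate over $\Omega$. The viscous stresses and the
terms with $\mathcal R$ and $\mathcal L$ have zero mean, and the pressure changes by $O(\ep)$
in $L^1$. By \eqref{S1}, and because $\beta\ne\frac16$,
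\begin{equation}\label{R25}
\intO{\big(\tr\tilde\bA+|\Grad\tilde b|^2\big)}=\intO{\big(\tr\bA+|\Grad b|^2\big)}+O(\ep).
\end{equation}
Together with \eqref{R17}, this gives
\begin{equation}\label{R26}
\intO{\tr\tilde\bA}=\intO{\tr\bA}-\intO N+o(1),\qquad
\|\Grad\tilde b-\Grad b\|_{L^2}^2=\intO N+o(1).
\end{equation}

Let $t\in J$ and consider a cell that is active at time $t$. On $Q'$ we have $\chi=1$, so
$k^2\ge c(\beta)\,b(t_0,x_0)^2$ there. By \eqref{R5} and \eqref{F5},
\[
\int_{Q'}N\dx\ge c(\beta)\,b(t_0,x_0)^2\,\frac{h^3}{\ep^2}\,\alpha=c(\beta)\,h^3\ell .
\]
Summing with \eqref{R3}, we find a constant $c_\beta\in(0,1)$, depending only on $\beta$, such
that
\begin{equation}\label{R27}
\intO N\ge2c_\beta\intO{\tr\bA}\qquad\mbox{for all }t\in J .
\end{equation}

Two small adjustments remain. We remove the force $\tilde\vr\bze''$ from \eqref{R22} by a
change of frame, and we restore the energy balance by adding a multiple of the identity:
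\[
\begin{gathered}
\hat\vr(t,x)=\tilde\vr(t,x+\bze(t)),\qquad\hat\vv(t,x)=\tilde\vv(t,x+\bze(t))-\bze'(t),\\
\hat\bA(t,x)=\tilde\bA(t,x+\bze(t))+\phi(t)\bI .
\end{gathered}
\]
This triple satisfies \eqref{M1} and \eqref{S3} for any function $\phi$. Our norms are
translation invariant, $[\vr,\vv]$ is smooth, and $\bze,\bze'=O(\ep)$. Hence \eqref{R11} and
\eqref{R26} remain true for $[\hat\vr,\hat\vv]$. In particular $\hat\cD-\cD=O(\ep)$.

We define $\phi$ by requiring (iii). This function is smooth, vanishes for $t\le t_1$, and is
constant for $t\ge t_2$. By \eqref{R11} and \eqref{R25} it tends to zero uniformly as
$\ep\to0$. Thus \eqref{R24} and the uniform positivity of $\bA$ on $[t_2,T)$ show that
$[\hat\vr,\hat\vv,\hat\bA]$ is a subsolution for small $\ep$. Properties (i) and (ii) follow
from the construction, \eqref{R8} and \eqref{R11}. Finally, $\intO{\tr\bA}$ has a positive
lower bound on $J$, and $\tr\tilde\bA>0$. Hence (iv) follows from \eqref{R26} and \eqref{R27}
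once $\ep$ is small. This proves Proposition \ref{P1}.

\section{Iteration scheme}
\label{E}

\subsection{From subsolutions to solutions}

\begin{Proposition}\label{P2}
Let $[\vr,\vv,\bA]$ be a subsolution on $(0,T)$, $T\le\infty$. Suppose that $[\vr,\vv]$ extends
to a $d$--continuous curve on $[0,T)$ with initial value $[\vr_0,\vv_0]$, that
$b_0\in W^{1,2}(\Omega)$, and that $b$ is bounded near $t=0$. Suppose also that
\[
\cN(\tau):=\cE(\tau)+\int_0^\tau\cD\dt\to E(\vr_0,\vv_0)\qquad\mbox{as }\tau\to0 .
\]
Then there is a sequence of distinct weak solutions on $[0,T)$ in the class \eqref{C}, all with
the data $[\vr_0,\vv_0]$, that converges to $[\vr,\vv]$ in $d$ uniformly on $[0,T)$. For each of
these solutions, the energy at time $\tau$ plus the dissipation on $(0,\tau)$ equals
$\cN(\tau)$.
\end{Proposition}

\begin{proof}
Fix $\delta>0$ and increasing compact intervals $J_j$ that exhaust $(0,T)$. Starting from the
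given subsolution, we apply Proposition \ref{P1} repeatedly, using $J_j$ and the tolerance
$2^{-j}\delta$ in the $j$-th step, $j\ge1$. Denote the resulting subsolutions by
$[\vr_j,\vv_j,\bA_j]$. Each of them agrees with the given one near $t=0$. By (iii), each of
them therefore has the same function $\cN$.

By (ii), the pairs $[\vr_j,\vv_j]$ converge in $d$, uniformly on $[0,T)$. The limit
$[\bar\vr,\bar\vv]$ is a $d$--continuous curve that starts at $[\vr_0,\vv_0]$ and stays within
distance $\delta$ of $[\vr,\vv]$. Also $\sup_x\bar b\le\sup_xb+\delta$ at all times.

By (iv), on each compact subinterval of $(0,T)$ the quantities $\intO{\tr\bA_j}$ and
$\|\Grad b_{j+1}-\Grad b_j\|_{L^2}$ decay geometrically, uniformly in time. Since $\bA_j$ is
positive definite, we obtain
\[
\bA_j\to0\ \mbox{ in }C_{\rm loc}((0,T);L^1),\qquad
b_j\to\bar b\ \mbox{ in }C_{\rm loc}((0,T);W^{1,2}).
\]
We may now pass to the limit in every term of \eqref{M1} and \eqref{S3}. Thus
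$[\bar\vr,\bar\vv]$ solves \eqref{M1}, \eqref{M2} in the sense of distributions on
$(0,T)\times\Omega$. Since $\cD_j\to\bar\cD$ uniformly on bounded time intervals, we also get
\begin{equation}\label{E1}
E(\bar\vr,\bar\vv)(\tau)+\int_0^\tau\bar\cD\dt=\cN(\tau),\qquad0<\tau<T .
\end{equation}

The kinetic energy and $\intO{\Psi(\vr)}$ are continuous with respect to $d$. Hence \eqref{E1}
implies $\|\Grad\bar b(\tau)\|_{L^2}\to\|\Grad b_0\|_{L^2}$ as $\tau\to0$. As
$\bar b(\tau)\to b_0$ in $W^{1,1}$, the convergence is strong in $W^{1,2}$. So
$[\bar\vr,\bar\vv]$ belongs to the class \eqref{C} and is a weak solution with the required
data.

This solution differs from $[\vr,\vv]$, since otherwise \eqref{E1} would force
$\intO{\tr\bA}=0$. Letting $\delta\to0$ we therefore obtain infinitely many distinct solutions.
\end{proof}

\subsection{Construction of the initial data}

To obtain the energy equality from $t=0$ on, we first remove the defect at this single time, as
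in \cite{DS2}.

\begin{Proposition}\label{P3}
Let $[\vr^*,\vv^*,\bA^*]$ be a subsolution on $(T_0,T)$, where $T_0<0<T$, for which
$\cE^*(\tau)+\int_0^\tau\cD^*\dt$ is constant. Let $\delta>0$ and
$0<\tau_1<\min\{-T_0,T\}$. Then there is a subsolution on $(0,T)$ that satisfies the hypotheses
of Proposition \ref{P2} with $\cN\equiv E(\vr_0,\vv_0)$. It satisfies
$[\vr,\vv]=[\vr^*,\vv^*]$ for $t\ge\tau_1$, and
\begin{equation}\label{E2}
\sup_{0\le t<T}d([\vr,\vv],[\vr^*,\vv^*])\le\delta,\qquad
\|\Grad b_0-\Grad b^*(0)\|_{L^2}^2\le C(\beta)\intO{\tr\bA^*(0)} .
\end{equation}
\end{Proposition}

\begin{proof}
Let $[\vr_1,\vv_1,\bA_1]$ be the given subsolution and put $\tau_j=2^{1-j}\tau_1$. We obtain
$[\vr_{j+1},\vv_{j+1},\bA_{j+1}]$ from $[\vr_j,\vv_j,\bA_j]$ by Proposition \ref{P1} with
$J=\{0\}$ and $(t_1,t_2)=(-\tau_j,\tau_j)$. We take the tolerance smaller than $2^{-j}\delta$,
and so small that the constant $\phi_j$ in (i) satisfies $|\phi_j|\bI\le4^{-j}\bA_j$ on
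$[\tau_j,T)\times\Omega$. We may also assume $\sum_j|\phi_j|<\infty$.

For $t\ge\tau_j$, the steps from the $j$-th on do not change $[\vr_j,\vv_j]$. They add to
$\bA_j$ only the constant matrix $\sum_{i\ge j}\phi_i\bI$, and the sum is bounded below by
$\prod_{i\ge j}(1-4^{-i})\,\bA_j$. Hence the limit $[\vr,\vv,\bA]$ is a subsolution on $(0,T)$.
By (ii), the convergence in $d$ is uniform on $[0,T)$, the function $b$ is bounded near $t=0$,
and the first bound in \eqref{E2} holds.

At $t=0$, property (iv) gives
\[
\intO{\tr\bA_j(0)}\le(1-c_\beta)^{j-1}\intO{\tr\bA^*(0)},\qquad
\|\Grad b_{j+1}(0)-\Grad b_j(0)\|_{L^2}^2\le2\intO{\tr\bA_j(0)} .
\]
So $b_j(0)\to b_0$ in $W^{1,2}$, the second bound in \eqref{E2} holds, and
$\cE_j(0)\to E(\vr_0,\vv_0)$. By (iii) we have $\cE_j(\tau)+\int_0^\tau\cD_j\dt=\cE_j(0)$ for
all $j$. Letting $j\to\infty$ gives $\cN\equiv E(\vr_0,\vv_0)$.
\end{proof}

\subsection{Proofs of the main results}

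\begin{Lemma}\label{L2}
Every smooth state $[\vr_0,\vv_0]$ is the initial value of a motion that satisfies \eqref{M2}
at $t=0$.
\end{Lemma}

\begin{proof}
Let $\vc m_0=\vr_0\vv_0$, and let $\vc m_1$ be the value of $\Div(\bT-\vr\vv\otimes\vv)$ at the
given state. Let $\langle\cdot\rangle$ denote the mean over $\Omega$. For small $\tau\in(0,1)$,
choose $\theta_0,\theta_1\in C_c^\infty([0,\tau))$ with zero integrals, bounded uniformly in
$\tau$, such that $\theta_0=1$ and $\theta_1=t$ near $t=0$. Choose also
$0\le\theta_2\in C_c^\infty(1,2)$ with integral $1$. We put
\[
\vc m=\langle\vc m_0\rangle+\theta_0\big(\vc m_0-\langle\vc m_0\rangle\big)+\theta_1\vc m_1
+\theta_2\Grad\Del^{-1}\big(\vr_0-\langle\vr_0\rangle\big),\qquad
\vr=\vr_0-\int_0^t\Div\vc m .
\]
For $t\le\tau$ we have $\vr=\vr_0+O(\tau)$, which is positive if $\tau$ is small. For
$t\ge\tau$, the density is a convex combination of $\vr_0$ and $\langle\vr_0\rangle$. For
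$t\ge2$ the state is constant. Hence $[\vr,\vc m/\vr]$ is the required motion.
\end{proof}

Any motion extends to a short interval of negative times. Indeed, we extend $\vr\vv$ smoothly,
keeping its mean constant, and we define $\vr$ by \eqref{M1}. Since the total momentum is
constant, we may set
\[
\bA^0=\Lambda^{-1}\mathcal R\big(\Div(\bT-\vr\vv\otimes\vv)-\partial_t(\vr\vv)\big),\qquad
\cN^0(\tau)=E(\vr,\vv)(\tau)+\int_0^\tau\cD\dt .
\]
The tensor $\bA^0$ has zero mean. For large times, $\bA^0=0$ and $\cN^0$ is constant. Given a
smooth function $\cN$ of time, we put
\begin{equation}\label{E3}
\bA=\bA^0+\tfrac23(\cN-\cN^0)\,\bI .
\end{equation}
Then \eqref{S3} holds and $\cE(\tau)+\int_0^\tau\cD\dt=\cN(\tau)$. It remains to choose $\cN$
so that $\bA$ is positive definite.

\begin{proof}[Proof of Theorem \ref{T1}]
Take the motion of Lemma \ref{L2} and let $E_0=E(\vr_0,\vv_0)$. Then $\bA^0(0)=0$ and
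$\cN^0(0)=E_0$, so that
\[
|\bA^0|+|\cN^0-E_0|\le C\min\{t,1\}\qquad\mbox{for }t\ge0 .
\]
Let $\theta$ be smooth and nondecreasing, equal to $t$ near $t=0$, and constant for
$t\ge\tau_0$. Take $\cN=E_0+L\theta$ in \eqref{E3}. If $L$ is large, then
$\bA\ge\theta(t)\bI$, and we have a subsolution on $(0,\infty)$. Proposition \ref{P2} provides
infinitely many solutions with the required energy balance. They stay at bounded distance from
the motion, so their kinetic energy and $\intO{\Psi(\vr)}$ are bounded in time. As $\cN$ is
bounded, \eqref{E1} gives the remaining bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Extend the given motion to negative times and take for $\cN$ in \eqref{E3} a large constant,
independent of $\delta$. We obtain a subsolution with $\bA^*\ge\bI$ on some interval
$(T_0,\infty)$, $T_0<0$. We apply Proposition \ref{P3} with $\delta/2$ in place of $\delta$,
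and then Proposition \ref{P2}. This gives the data and infinitely many solutions satisfying
\eqref{EE} within distance $\delta$ of the motion. The bound on $\Grad b_0$ follows from
\eqref{E2}.

Suppose that the motion does not solve \eqref{M2}. Then it fails to do so on
$(\tau_1,\infty)\times\Omega$ for some small $\tau_1>0$, and we use this $\tau_1$ in
Proposition \ref{P3}. The solutions of Proposition \ref{P2} converge to a pair that coincides
with the motion for $t\ge\tau_1$. This pair is not a weak solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take the motion of Lemma \ref{L2} for the state $[\vr_0^*,\vv_0^*]$ and extend it to negative
times. In \eqref{E3} choose $\cN\equiv E(\vr_0^*,\vv_0^*)+\delta'$ with $\delta'>0$. Then
$\bA^*(0)=\frac23\delta'\bI$, so $\bA^*$ is positive definite on $[-T,T]\times\Omega$ for small
$T$. If the state is constant, so is the motion, and $\bA^*=\frac23\delta'\bI$ at all times.
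We apply Propositions \ref{P3} and \ref{P2}. By \eqref{E2},
$\|\Grad b_0-\Grad b_0^*\|_{L^2}^2\le C(\beta)\delta'$, and the claim follows by taking
$\delta'$ and the tolerance in Proposition \ref{P3} small.
\end{proof}

\section{Appendix}
\label{Z}

We explain how \eqref{M1}, \eqref{M2} are related to the two models named in the Introduction.
For smooth fields, \eqref{M4} can be rewritten as
\begin{equation}\label{Z1}
\bK(b)=\Big(\beta b\Del b+\frac12|\Grad b|^2\Big)\bI-\Grad b\otimes\Grad b,\qquad
\Div\bK(b)=\beta\Grad(b\Del b)-\Del b\,\Grad b .
\end{equation}
With $b=\vr^\beta$ and $\kappa(\vr)=\sigma\beta^2\vr^{2\beta-2}$, this gives
\[
\frac\sigma2|\Grad b|^2=\frac12\kappa(\vr)|\Grad\vr|^2,\qquad
\sigma\,\Div\bK(b)=\vr\Grad\Big(\kappa(\vr)\Del\vr+\frac12\kappa'(\vr)|\Grad\vr|^2\Big).
\]
This is the Korteweg force with capillarity coefficient $\kappa$. Our results thus cover every
power law for $\kappa$ except $\vr^{-2}$ and $\vr^{-5/3}$. For $\beta=1$ we recover \eqref{NSK}.

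In the viscoelastic model of \cite{BFM}, the spherical elastic strain $b$ is an independent
unknown. It obeys
\begin{equation}\label{Z2}
\partial_tb+\vv\cdot\Grad b+\frac1\nu\big(e'(b)-\sigma\Del b\big)=\frac23\,b\,\Div\vv ,
\end{equation}
where $e$ is the elastic energy and $\nu$ sets the relaxation time. The Cauchy stress is
\[
\bS(\Grad\vv)-\big(p_{\rm fl}(\vr)+p_{\rm el}(b)\big)\bI+\sigma\bK(b),\qquad
p_{\rm el}(b)=-e(b)-\tfrac23\,b\,e'(b),
\]
with $\bK$ given by \eqref{Z1} for $\beta=-\frac23$. If $1/\nu=0$, then $\vr b^{3/2}$ is
constant along trajectories, so the relation $b=\vr^{-2/3}$ persists if it holds initially. The
model then reduces to \eqref{M1}, \eqref{M2} with
\[
\beta=-\tfrac23,\qquad p(\vr)=p_{\rm fl}(\vr)+p_{\rm el}(\vr^{-2/3}),\qquad
\Psi(\vr)=\Psi_{\rm fl}(\vr)+e(\vr^{-2/3}),
\]
where $\vr\Psi_{\rm fl}'-\Psi_{\rm fl}=p_{\rm fl}$.

Conversely, every subsolution satisfies $\partial_tb+\vv\cdot\Grad b=-\beta b\,\Div\vv$, and
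this identity passes to the limit in the proof of Proposition \ref{P2}. For $\beta=-\frac23$,
the solutions of Theorems \ref{T1}--\ref{T3} therefore solve the full system of \cite{BFM},
including \eqref{Z2}, with $1/\nu=0$.

\begin{thebibliography}{99}

\bibitem{AnSp}
P.~Antonelli and S.~Spirito.
\newblock Global existence of weak solutions to the Navier--Stokes--Korteweg equations.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 39}:171--200, 2022.

\bibitem{BDL}
D.~Bresch, B.~Desjardins, and C.-K. Lin.
\newblock On some compressible fluid models: Korteweg, lubrication, and shallow water systems.
\newblock {\em Comm. Partial Differential Equations}, {\bf 28}:843--868, 2003.

\bibitem{BuVi}
T.~Buckmaster and V.~Vicol.
\newblock Nonuniqueness of weak solutions to the Navier--Stokes equation.
\newblock {\em Ann. of Math.}, {\bf 189}:101--144, 2019.

\bibitem{BFM}
M.~Bul\'\i\v{c}ek, E.~Feireisl, and J.~M\'alek.
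\newblock On a class of compressible viscoelastic rate-type fluids with stress-diffusion.
\newblock arXiv:1810.00271, 2018.

\bibitem{CiMu}
D.~Cioranescu and F.~Murat.
\newblock A strange term coming from nowhere.
\newblock In {\em Topics in the mathematical modelling of composite materials}, pages 45--93.
Birkh\"auser, Boston, 1997.

\bibitem{DaDe}
R.~Danchin and B.~Desjardins.
\newblock Existence of solutions for compressible fluid models of Korteweg type.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 18}:97--133, 2001.

\bibitem{DaSz}
S.~Daneri and L.~Sz\'ekelyhidi, Jr.
\newblock Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler
equations.
\newblock {\em Arch. Ration. Mech. Anal.}, {\bf 224}:471--514, 2017.

\bibitem{DS1}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
\newblock The Euler equations as a differential inclusion.
\newblock {\em Ann. of Math.}, {\bf 170}:1417--1436, 2009.

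\bibitem{DS2}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
\newblock On admissibility criteria for weak solutions of the Euler equations.
\newblock {\em Arch. Ration. Mech. Anal.}, {\bf 195}:225--260, 2010.

\bibitem{DFM}
D.~Donatelli, E.~Feireisl, and P.~Marcati.
\newblock Well/ill posedness for the Euler--Korteweg--Poisson system and related problems.
\newblock {\em Comm. Partial Differential Equations}, {\bf 40}:1314--1335, 2015.

\bibitem{DuSe}
J.~E. Dunn and J.~Serrin.
\newblock On the thermomechanics of interstitial working.
\newblock {\em Arch. Ration. Mech. Anal.}, {\bf 88}:95--133, 1985.

\bibitem{EGLOS}
T.~Eiter, J.~Giesselmann, R.~Lasarzik, P.~\"Offner, and R.~Sauerborn.
\newblock Convergence analysis for a finite-volume scheme for the Euler- and
Navier--Stokes--Korteweg system via energy-variational solutions.
\newblock arXiv:2603.29880, 2026.

\bibitem{GeLe}
P.~Germain and P.~G. LeFloch.
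\newblock Finite energy method for compressible fluids: the Navier--Stokes--Korteweg model.
\newblock {\em Comm. Pure Appl. Math.}, {\bf 69}:3--61, 2016.

\bibitem{GLT}
J.~Giesselmann, C.~Lattanzio, and A.~E. Tzavaras.
\newblock Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics.
\newblock {\em Arch. Ration. Mech. Anal.}, {\bf 223}:1427--1484, 2017.

\bibitem{GHMZ}
Y.~Gu, X.~Huang, W.~Meng, and H.~Zhou.
\newblock Global-in-time strong solutions for the 2D and 3D generalized compressible
Navier--Stokes--Korteweg system with arbitrarily large initial data.
\newblock arXiv:2603.11762, 2026.

\bibitem{Ha}
B.~Haspot.
\newblock Existence of global weak solution for compressible fluid models of Korteweg type.
\newblock {\em J. Math. Fluid Mech.}, {\bf 13}:223--249, 2011.

\bibitem{HaLi}
H.~Hattori and D.~Li.
\newblock Global solutions of a high dimensional system for Korteweg materials.
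\newblock {\em J. Math. Anal. Appl.}, {\bf 198}:84--97, 1996.

\bibitem{HMZ}
X.~Huang, W.~Meng, and X.~Zhang.
\newblock Global regularity of the multi-dimensional compressible Navier--Stokes--Korteweg
system with large initial data.
\newblock arXiv:2602.00455, 2026.

\bibitem{JuPh}
A.~J\"ungel and F.~Philipp.
\newblock Global existence analysis for a class of compressible Navier--Stokes--Korteweg
equations.
\newblock arXiv:2608.14044, 2026.

\bibitem{MPSS}
J.~M\'alek, V.~Pr\r{u}\v{s}a, T.~Sk\v{r}ivan, and E.~S\"uli.
\newblock Thermodynamics of viscoelastic rate-type fluids with stress diffusion.
\newblock {\em Physics of Fluids}, {\bf 30}:023101, 2018.

\bibitem{MoSz}
S.~Modena and L.~Sz\'ekelyhidi, Jr.
\newblock Non-uniqueness for the transport equation with Sobolev vector fields.
\newblock {\em Ann. PDE}, {\bf 4}:18, 2018.

\bibitem{Wi}
E.~Wiedemann.
\newblock Existence of weak solutions for the incompressible Euler equations.
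\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 28}:727--730, 2011.

\end{thebibliography}

\end{document}
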